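\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[arrow,matrix]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Wt}{\widetilde W}
\newcommand{\St}{\widetilde S}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\CDiv}{\mathrm{CDiv}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\an}{\mathrm{an}}

\counterwithin{equation}{subsection}
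\counterwithout{subsection}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\renewcommand{\thesection}{\Alph{section}}

\begin{document}

\title{Q-factoriality and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Park and Popa computing the $\Q$-factoriality defect of a normal projective variety and its local analytic analogue. The maximum principle on the fibers of a resolution replaces weight estimates for mixed Hodge modules. The finiteness criteria, and the formula $\sigma(X)=h^{2n-2}(X)-h^2(X)$ for rational singularities, are obtained without perverse sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Park and Popa \cite{PP25b} measured the failure of $\Q$-factoriality of a normal complex variety in cohomological terms, both globally and at an analytic germ. We show that their two main theorems follow, in full generality, from a short computation on a resolution of singularities $\mu\colon\Xt\to X$.

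\smallskip
\noindent
{\bf The global defect.}
Let $\Div_\Q(X)$ be the space of $\Q$-Weil divisors on a normal variety $X$. It contains the subspace $\CDiv_\Q(X)$ spanned by Cartier divisors, and the subspace $\Alg^1_\Q(X)$ spanned by Weil divisors algebraically equivalent to zero. Kawamata \cite{Kaw88} introduced the \emph{$\Q$-factoriality defect}
$$\sigma(X):=\dim_\Q \Div_\Q(X)/\CDiv_\Q(X).$$
Namikawa and Steenbrink \cite[Theorem 3.2]{NS95} expressed it through the Betti numbers $h^k(X)$ for projective threefolds with isolated rational singularities and $H^2(X,\cO_X)=0$. To state the general result, we set
$$V_X:=\ker\big(H^2(X,\Q)\to H^2(X,\cO_X)\big).$$

\begin{introthm}[{\cite[Theorem A]{PP25b}}]\label{thm:A}
For a normal projective variety $X$ of dimension $n$, each of the conditions
\begin{center}
(i) $h^1(X)=h^{2n-1}(X)$,\quad (ii) $\Alg^1_\Q(X)\subset\CDiv_\Q(X)$,\quad (iii) $\sigma(X)<\infty$
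\end{center}
implies the other two. When they hold, we have
$$\sigma(X)=\dim_\Q\big(\IH^2(X,\Q)\cap\IH^{1,1}(X)\big)-\dim_\Q V_X.$$
If the singularities of $X$ are rational, then $\sigma(X)=h^{2n-2}(X)-h^2(X)$.
\end{introthm}

The original proof passes through a Lefschetz $(1,1)$-theorem for Weil divisors. It uses the Du Bois complex, as well as weight and support estimates from \cite{PP25a} for the cone of the morphism $\Q^H_X[n]\to\IC^H_X$ of complexes of mixed Hodge modules. Jung and Saito \cite[Theorem 1]{JS26} gave a second proof of the last formula, assuming only that $R^k\mu_*\cO_{\Xt}=0$ for $k=1,2$, and obtained an inequality when this holds for $k=1$. Their argument uses mixed Hodge modules, cubic hyperresolutions, and the Hodge module form of Koll\'ar's torsion-freeness theorem.

Our starting point is that the map
$$R^1\mu_*\R_{\Xt}\longrightarrow R^1\mu_*\cO_{\Xt}$$
is injective for every normal $X$, by the maximum principle. A chase in the Leray sequence then shows that $V_X$ embeds in $V_{\Xt}$, and the exponential sequences of $X$ and $\Xt$ give an exact sequence
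$$0\to(\R/\Q)^{h^{2n-1}(X)-h^1(X)}\to\Div_\Q(X)/\CDiv_\Q(X)\to V_{\Xt}/(\mu^*V_X\oplus N)\to0,$$
where $N$ is spanned by the exceptional divisors. The equivalence of (i), (ii) and (iii), and the value of $\sigma(X)$, can be read off from it. For rational singularities we evaluate the last term by restricting to the fibers of $\mu$ and to a general surface section. This needs only Deligne's mixed Hodge structures, and it also recovers the theorem of Jung and Saito.

None of these steps involves perverse sheaves, Hodge modules or Du Bois complexes. The Decomposition Theorem is used once, in Lemma \ref{lem:IH}, to rewrite $V_{\Xt}/N$ as $\IH^2(X,\Q)\cap\IH^{1,1}(X)$.

\smallskip
\noindent
{\bf The local analytic defect.}
Replacing divisors on $X$ by germs of analytic divisors at a point $x$ gives the invariant
$$\sigma^\an(X;x):=\dim_\Q\Div^\an_\Q(X,x)/\CDiv^\an_\Q(X,x).$$

\begin{introthm}[{\cite[Theorem B]{PP25b}}]\label{thm:B}
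For a point $x$ on a normal algebraic variety $X$ of dimension $n$, we have $\sigma^\an(X;x)<\infty$ if and only if $(R^1\mu_*\cO_{\Xt})_x=0$. When this holds,
$$\sigma^\an(X;x)=\dim_\Q\ker\big(\cH^{-n+2}(\IC_X)_x\to(R^2\mu_*\cO_{\Xt})_x\big).$$
At a rational singularity, $\sigma^\an(X;x)$ is therefore the dimension of $\cH^{-n+2}(\IC_X)_x$.
\end{introthm}

In \cite{PP25b} this is proved by constructing a local cycle class map with mixed Hodge modules. Here it follows directly from the exponential sequence and the same Lemma \ref{lem:IH}.

\smallskip
\noindent
{\bf Earlier work.}
The theorems above are not new, and the ingredients of our proof have precedents. Comparing divisors on $X$ and $\Xt$ through the exponential sequence is the method of \cite{NS95}, \cite{PP25b} and \cite{JS26}, and the final application of the Snake Lemma is as in \cite{PP25b}. In the local setting the method goes back to Mumford \cite{Mum61}; see also \cite[Satz 6.1]{Fle81}. The role of the Picard varieties of $X$ and $\Xt$ in condition (ii) is explained in \cite[\S3]{BGS11}.

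The injectivity of $R^1\mu_*\R_{\Xt}\to R^1\mu_*\cO_{\Xt}$ is familiar from the study of pluriharmonic functions on normal spaces; compare \cite[Lemma 4.6.1]{BG13}. Under vanishing hypotheses on $R^k\mu_*\cO_{\Xt}$, related comparisons between $H^2(X)$, $H^2(\Xt)$ and line bundles appear in \cite[\S12.1]{KM92} and in Srinivas's appendix to \cite{GW18}. Totaro \cite[Theorem 3.1]{Tot12} studied class groups through the mixed Hodge structure on $H^2$ of the smooth locus. Forms of Lemma \ref{lem:IH} are proved by counting dimensions in \cite[Sections 3 and 5]{PP25b}; see also \cite[Remark 2.9]{JS26}. Our contribution is to observe that these classical ideas suffice, with no hypothesis on the singularities.

\section{\texorpdfstring{$\Q$}{Q}-factoriality and the cohomology of a resolution}

\subsection{Background}\label{scn:background}
Sheaves are taken in the analytic topology, and (co)homology has rational coefficients unless others are indicated. We use GAGA without comment. Both theorems are trivial for curves, and Theorem \ref{thm:B} is local, so we let $X$ be a normal quasi-projective variety of dimension $n\ge2$. We write $Z$ for its singular locus, so that $\dim Z\le n-2$, and $U:=X\sm Z$.

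The sheaves $R^k\mu_*\cO_{\Xt}$ do not depend on the resolution. We choose $\mu$ to be projective and an isomorphism over $U$, with $E:=\mu^{-1}(Z)$ a union of smooth prime divisors $E_1,\dots,E_r$. By normality, $\mu_*\cO_{\Xt}=\cO_X$ and the fibers $F_x:=\mu^{-1}(x)_{\rm red}$ are connected. By proper base change, $(R^k\mu_*\mathcal G)_x=H^k(F_x,\mathcal G|_{F_x})$ for every sheaf of abelian groups $\mathcal G$, the restriction being the topological one.

For $W\subset X$ open, put $\Wt:=\mu^{-1}(W)$. The duality $H^k(\Wt,\Wt\sm E)\simeq H^{BM}_{2n-k}(E\cap\Wt)$ gives the Gysin sequence
\begin{equation}\label{eqn:Gysin}
0\to H^1(\Wt)\to H^1(W\cap U)\to\bigoplus_{i=1}^rH^0(E_i\cap\Wt)\xrightarrow{\ \mathrm{cl}\ }H^2(\Wt)\to H^2(W\cap U),
\end{equation}
where $\mathrm{cl}$ takes a divisor supported on $E$ to its class. We denote the image of $\mathrm{cl}$ by $N(W)$, and set $N:=N(X)=\sum_i\Q[E_i]$.

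We quote the following standard results. Only (a) and (b) are needed in Sections \ref{scn:pullback} and \ref{scn:defect}.

\begin{enumerate}[(a),leftmargin=*]
\item \emph{Hodge theory.} If $\Xt$ is smooth and projective, then $H^1(\Xt,\R)\to H^1(\Xt,\cO_{\Xt})$ is bijective, $V_{\Xt}=H^2(\Xt)\cap H^{1,1}(\Xt)$, and every Hodge substructure of $H^2(\Xt)$ has a complementary one.

\item \emph{The negativity lemma} \cite[Lemma 3.39]{KM98}. A $\Q$-divisor supported on $E$ is zero if it has degree zero on every curve contracted by $\mu$.

\item \emph{Mixed Hodge structures} \cite[Corollaire 3.2.17]{Del71}, \cite[\S8.2]{Del74}. The cohomology of a possibly reducible variety carries a functorial mixed Hodge structure. For a smooth variety $Y$, the part of weight $\le2$ in $H^2(Y)$ is the image of $H^2(\overline Y)$, for any smooth compactification $\overline Y$.

\item \emph{The Lefschetz theorem} \cite[Part II, \S1.2]{GM88}. If $Y\subset\PP^m$ is smooth, connected and locally closed of dimension $n\ge2$, and $L$ is a general linear subspace of codimension $n-2$, then $H^2(Y)\to H^2(Y\cap L)$ is injective.

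\item \emph{The Decomposition Theorem} \cite[Th\'eor\`eme 6.2.5]{BBD82}, \cite[\S4.5]{Sai90}. We have $R\mu_*\Q_{\Xt}\simeq\IC_X[-n]\oplus\cM$, with $\cM$ supported on $Z$. For $X$ projective, the splitting can be chosen so that $\IH^2(X)$ is a Hodge substructure of $H^2(\Xt)$.
\end{enumerate}

\subsection{Pullback to the resolution}\label{scn:pullback}
This section compares $X$ and $\Xt$ in low degrees.

\begin{prop}\label{prop:pullback}
Suppose that $X$ is projective. Then:
\begin{enumerate}[(i),leftmargin=*]
\item The map $H^1(X,\R)\to H^1(X,\cO_X)$ is bijective, and $\mu^*\colon H^1(X)\to H^1(\Xt)$ is injective.
\item The map $V_X\oplus\Q^r\to V_{\Xt}$ given by $(\alpha,a)\mapsto\mu^*\alpha+\sum a_i[E_i]$ is injective.
\item We have $H^1(\Xt)\simeq H_{2n-1}(X)$ and $H^2(\Xt)/N\hookrightarrow H^2(U)\simeq H_{2n-2}(X)$.
\end{enumerate}
\end{prop}

The proof rests on the following local fact.

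\begin{lem}\label{lem:max}
The map $R^1\mu_*\R_{\Xt}\to R^1\mu_*\cO_{\Xt}$ is injective.
\end{lem}

\begin{proof}
Taking imaginary parts gives an exact sequence $0\to\R_{\Xt}\to\cO_{\Xt}\to\cP\to0$, where $\cP$ is the sheaf of real pluriharmonic functions. So we must show that a pluriharmonic function $u$ defined near a fiber $F$ lifts to a section of $\cO_{\Xt}|_F$.

As $F$ is compact and connected, $u|_F$ is constant by the maximum principle, and we may assume that it is zero. Near $y\in F$, write $u=\operatorname{Im}g$ with $g$ holomorphic and $g(y)=0$. Then $g$ is real on $F$, so it vanishes on $F$ near $y$ by the open mapping theorem. Thus at each point of $F$ there is a holomorphic germ which vanishes on $F$ and has imaginary part $u$. This germ is unique, since two choices differ by a real constant. Hence the germs glue.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pullback}]
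The Leray spectral sequences of $\R_{\Xt}$ and $\cO_{\Xt}$ give a commutative diagram with exact rows:
$$
\xymatrix@C=16pt{
0\ar[r]&H^1(X,\R)\ar[r]\ar[d]&H^1(\Xt,\R)\ar[r]\ar[d]^{\simeq}&H^0(X,R^1\mu_*\R_{\Xt})\ar[r]^-{\delta}\ar[d]^{\iota}&H^2(X,\R)\ar[r]^{\mu^*}\ar[d]&H^2(\Xt,\R)\\
0\ar[r]&H^1(X,\cO_X)\ar[r]&H^1(\Xt,\cO_{\Xt})\ar[r]&H^0(X,R^1\mu_*\cO_{\Xt})\ar[r]&H^2(X,\cO_X)&
}
$$
The second vertical map is bijective by (a), and $\iota$ is injective by Lemma \ref{lem:max}. This gives (i).

For (ii), suppose that $\mu^*\alpha+\sum a_i[E_i]=0$. Then $\sum a_iE_i$ has degree zero on contracted curves, so $a=0$ by (b). Hence $\mu^*\alpha=0$, and $\alpha=\delta(s)$ for some $s$. Since $\alpha$ vanishes in $H^2(X,\cO_X)$, the section $\iota(s)$ comes from $H^1(\Xt,\cO_{\Xt})\simeq H^1(\Xt,\R)$. By the injectivity of $\iota$, the section $s$ itself comes from $H^1(\Xt,\R)$, and so $\alpha=0$.

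In particular the classes $[E_i]$ are independent, so \eqref{eqn:Gysin} gives $H^1(\Xt)\simeq H^1(U)$ and $H^2(\Xt)/N\hookrightarrow H^2(U)$. Finally, $Z$ has real dimension at most $2n-4$, so that
$$H^k(U)\simeq H^{BM}_{2n-k}(U)\simeq H_{2n-k}(X)\quad\text{for }k=1,2.$$
This proves (iii).
\end{proof}

\subsection{Weil divisors modulo Cartier divisors}\label{scn:defect}
We can now establish the exact sequence announced in the Introduction.

\begin{prop}\label{prop:sequence}
If $X$ is projective, there is an exact sequence
$$0\to(\R/\Q)^{h^{2n-1}(X)-h^1(X)}\to\Div_\Q(X)/\CDiv_\Q(X)\to V_{\Xt}/(\mu^*V_X\oplus N)\to0,$$
whose first term is the image of $\Alg^1_\Q(X)$.
\end{prop}

\begin{proof}
Tensor the cohomology sequences of the exponential sequences of $X$ and $\Xt$ with $\Q$, and add a summand $\Q^r$ to the first. Using Proposition \ref{prop:pullback}(i), we get a commutative diagram with exact rows
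$$
\xymatrix@C=20pt{
0\ar[r]&H^1(X)\otimes_\Q\R/\Q\ar[r]\ar[d]&\Pic(X)_\Q\oplus\Q^r\ar[r]\ar[d]&V_X\oplus\Q^r\ar[r]\ar[d]&0\\
0\ar[r]&H^1(\Xt)\otimes_\Q\R/\Q\ar[r]&\Pic(\Xt)_\Q\ar[r]^-{c_1}&V_{\Xt}\ar[r]&0
}
$$
in which the vertical maps are $\mu^*$ on the groups attached to $X$, and send the basis of $\Q^r$ to the classes of the $E_i$.

Pushforward identifies $\Pic(\Xt)/\sum_i\Z E_i$ with the class group $\Cl(X)$, and $\mu_*\mu^*$ is the inclusion $\Pic(X)\subset\Cl(X)$. So the middle cokernel is $\Div_\Q(X)/\CDiv_\Q(X)$. By Proposition \ref{prop:pullback}, the outer vertical maps are injective and $h^1(\Xt)=h^{2n-1}(X)$. The Snake Lemma now gives the sequence.

Its first term is the image of $\Pic^0(\Xt)_\Q$. This lies in the image of $\Alg^1_\Q(X)$, since $\mu_*$ respects algebraic equivalence \cite[Proposition 10.3]{Ful98}. Conversely, a divisor $D\in\Alg^1_\Q(X)$ has class zero in $H_{2n-2}(X)\simeq H^2(U)$ \cite[\S19.1]{Ful98}. The class of its strict transform therefore lies in $N$, so $D$ maps to zero in the last term.
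\end{proof}

\subsection{Rational singularities}\label{scn:rational}
We prove the last formula of Theorem \ref{thm:A} in the sharper form found by Jung and Saito \cite[Theorem 1]{JS26}.

\begin{thm}\label{thm:rational}
If $X$ is projective and $R^1\mu_*\cO_{\Xt}=0$, then
$$\sigma(X)\le h^{2n-2}(X)-h^2(X).$$
Equality holds if in addition $R^2\mu_*\cO_{\Xt}=0$.
\end{thm}

We first compute $h^{2n-2}(X)$ on the resolution.

\begin{lem}\label{lem:top}
If $X$ is projective and $R^1\mu_*\Q_{\Xt}=0$, then $h^{2n-2}(X)=h^2(\Xt)-r$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:pullback}, we need $H^2(\Xt)\to H^2(U)$ to be surjective. By (c), this means that $H^2(U)$ has weights $\le2$.

Let $S\subset X$ be a general linear section of dimension $2$. By Bertini, $\St:=\mu^{-1}(S)$ is a smooth projective surface. Since $S\cap Z$ is finite, $\St\cap E$ is a finite disjoint union of fibers of $\mu$, so $H_1(\St\cap E)=0$ by hypothesis. The exact sequence
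$$H^2(\St)\to H^2(S\cap U)\to H^3(\St,\St\sm E)\simeq H_1(\St\cap E)$$
shows that $H^2(S\cap U)$ has weights $\le2$. By (d), the same is true of $H^2(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Lemma \ref{lem:max} gives $R^1\mu_*\Q_{\Xt}=0$. The Leray spectral sequences then show that $H^1(X)\simeq H^1(\Xt)$, that $H^2(X,\cO_X)\to H^2(\Xt,\cO_{\Xt})$ is injective, and that
\begin{equation}\label{eqn:fibers}
0\to H^2(X)\to H^2(\Xt)\to\prod_{x\in X}H^2(F_x)
\end{equation}
is exact, with rational or complex coefficients. In particular $V_X=V_{\Xt}\cap H^2(X)$. Proposition \ref{prop:sequence} and Lemma \ref{lem:top} now give
$$\sigma(X)=\dim_\Q(V_{\Xt}/V_X)-r\le h^2(\Xt)-h^2(X)-r=h^{2n-2}(X)-h^2(X),$$
with equality if and only if $H^2(\Xt)=H^2(X)+V_{\Xt}$.

Suppose that $R^2\mu_*\cO_{\Xt}=0$. By the exponential sequence, $(R^1\mu_*\cO_{\Xt}^*)_x\to H^2(F_x,\Z)$ is surjective, so $H^2(F_x)$ is spanned by Chern classes of line bundles on $F_x$. Since $F_x$ is projective, very ample line bundles suffice. Their classes are pulled back from projective spaces, so $H^2(F_x)$ is of pure type $(1,1)$. Hence every class of type $(2,0)$ or $(0,2)$ on $\Xt$ vanishes on all fibers, and lies in $H^2(X,\C)$ by \eqref{eqn:fibers}. A Hodge substructure of $H^2(\Xt)$ complementary to $H^2(X)$ is therefore of type $(1,1)$, that is, contained in $V_{\Xt}$.
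\end{proof}

\subsection{Intersection cohomology and the end of the proof}\label{scn:IH}
It remains to express $H^2(\Xt)/N$ in terms of $X$. We do so over an arbitrary open set, in order to cover the local case as well.

\begin{lem}\label{lem:IH}
For every open $W\subset X$, the splitting in (e) gives $H^2(\Wt)=\IH^2(W)\oplus N(W)$.
\end{lem}

\begin{proof}
By \eqref{eqn:Gysin}, $N(W)$ is the kernel of the restriction map
$$H^2(\Wt)=\IH^2(W)\oplus\HH^2(W,\cM)\longrightarrow H^2(W\cap U).$$
This map kills the second summand, because $\cM|_U=0$. So it is enough to see that it is injective on the first. Let $i\colon Z\hookrightarrow X$ be the inclusion. By the defining property of the intersection complex, $i^!\IC_X$ lies in perverse degrees $\ge1$, hence in ordinary degrees $\ge1-\dim Z\ge3-n$. Thus $\HH^2_{Z\cap W}(W,\IC_X[-n])=0$, which gives the injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
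The last term of the sequence in Proposition \ref{prop:sequence} has finite dimension over $\Q$, whereas $\R/\Q$ does not. Hence each of (i), (ii) and (iii) says that the first term is zero. In that case
$$\sigma(X)=\dim_\Q(V_{\Xt}/N)-\dim_\Q V_X.$$
Since $N\subset V_{\Xt}$, Lemma \ref{lem:IH} identifies $V_{\Xt}/N$ with $V_{\Xt}\cap\IH^2(X)$, which equals $\IH^2(X)\cap\IH^{1,1}(X)$ by (a) and (e). The case of rational singularities is contained in Theorem \ref{thm:rational}.
\end{proof}

\section{Local analytic \texorpdfstring{$\Q$}{Q}-factoriality}

\subsection{The defect of a germ}\label{scn:local}
Fix $x\in X$. Passing to the limit over open neighborhoods $W$ of $x$, we set
$$P_x:=\varinjlim\Pic(\Wt)=(R^1\mu_*\cO_{\Xt}^*)_x,\qquad
D_x:=\varinjlim\bigoplus_iH^0(E_i\cap\Wt,\Z)=\bigoplus_iH^0(E_i\cap F_x,\Z).$$
The group $D_x$ consists of the germs along $F_x$ of divisors supported on $E$, and is finitely generated. Let $N_x\subset H^2(F_x)$ be the span of their classes. In the limit, Lemma \ref{lem:IH} becomes
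\begin{equation}\label{eqn:local}
H^2(F_x)=\cH^{-n+2}(\IC_X)_x\oplus N_x.
\end{equation}
The map in Theorem \ref{thm:B} is the restriction to the first summand of the natural map
$$\rho\colon H^2(F_x)=(R^2\mu_*\Q_{\Xt})_x\longrightarrow(R^2\mu_*\cO_{\Xt})_x,$$
which vanishes on the second.\footnote{In \cite{PP25b} the map is described by the projection $\IC_X\to\mathrm{gr}^F_0\mathrm{DR}(\IC_X^H)\simeq R\mu_*\cO_{\Xt}[n]$. The two descriptions agree: this projection commutes with the inclusion of the summand $\IC^H_X$ in $\mu_*\Q^H_{\Xt}[n]$, and for the latter it is induced by $\Q_{\Xt}\to\cO_{\Xt}$.}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $L$ is a line bundle on $\Wt$, then $\mu_*L$ is coherent of generic rank one, so it has a nonzero germ at $x$. Hence $L$ comes from a divisor after shrinking $W$. Pushforward identifies divisors on $\Wt$, modulo those supported on $E$, with Weil divisors on $W$. Moreover, $W$ and $\Wt$ have the same meromorphic functions, and a Cartier germ at $x$ is principal. Therefore
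$$\Div^\an(X,x)/\CDiv^\an(X,x)\simeq\operatorname{coker}(D_x\to P_x).$$
On the other hand, the exponential sequence gives an exact sequence
$$H^1(F_x)\to(R^1\mu_*\cO_{\Xt})_x\to P_x\otimes\Q\to\ker\rho\to0.$$

If the complex vector space $(R^1\mu_*\cO_{\Xt})_x$ is nonzero, it has infinite dimension over $\Q$. Since $H^1(F_x)$ and $D_x\otimes\Q$ have finite dimension, $\sigma^\an(X;x)$ is then infinite. If it is zero, then $P_x\otimes\Q\simeq\ker\rho$, so $\sigma^\an(X;x)$ is the finite number $\dim_\Q\big((\ker\rho)/N_x\big)$. By \eqref{eqn:local}, this is the dimension of the kernel of $\rho$ on $\cH^{-n+2}(\IC_X)_x$.
\end{proof}

\end{document}
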